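\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=80pt,bottom=90pt,left=70pt,right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\dcov}{d_{\mathrm{cov}}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Sum}{\textsc{Sum-$k$-Diverse}}
\newcommand{\Cov}{\textsc{Cov-$k$-Diverse}}

\title{A short proof for finding diverse solutions\\ via one flow and one spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwamasa, Matsuda, Morihira, and Sumita showed that $k$ maximally diverse solutions of a combinatorial problem can be found via minimum cost flow, provided that the solutions have equal size and are represented by the ideals of a poset.
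In this paper, we give a short proof of their theorem.
We choose a network in which the arcs that are neither empty nor saturated always contain a spanning tree, and we read the $k$ solutions off this tree.
The proof uses no linear programming duality, no integrality theorem, and no residual graph; its only external ingredient is the running time of a minimum cost flow algorithm.
It also shows that the equal-size assumption can be dropped, and it removes a factor of $\log^2 k$ from the bound for the coverage measure.
\end{abstract}

\section{Introduction}

A user of an optimization model often wants several substantially different solutions to choose from.
This leads to the \emph{$k$-diverse problem}.
An instance of a combinatorial problem \textsc{Prob} determines a family of subsets of a nonempty finite set $E$, called \emph{solutions}.
Given a positive integer $k$, we seek a tuple $\bS=(S_1,\dots,S_k)$ of solutions, repetitions allowed, that maximizes
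\[
\dsum(\bS)\coloneqq\sum_{1\le i<j\le k}|S_i\triangle S_j|
\qquad\text{or}\qquad
\dcov(\bS)\coloneqq|S_1\cup\dots\cup S_k|.
\]
The two versions are called \Sum{} and \Cov.

Iwamasa, Matsuda, Morihira, and Sumita~\cite{IMMS} studied problems whose instances all have the following two properties.
\begin{itemize}
\item[(S)] All solutions have the same size $q\ge1$.
\item[(R)] There are a finite poset $(P,\preceq)$ with least element $\bot$ and greatest element $\top\ne\bot$, and a map $r\colon e\mapsto(e^+,e^-)$ from $E$ to $P^2$ with $e^+\preceq e^-$, such that the solutions are exactly the sets
\[
{\sup}_r(I)\coloneqq\{e\in E\mid e^+\in I\cup\{\bot\},\ e^-\notin I\cup\{\bot\}\},
\]
where $I$ ranges over the ideals (down-closed subsets) of $P^*\coloneqq P\setminus\{\bot,\top\}$.
\end{itemize}
The poset is given by a directed acyclic graph (DAG) $G=(P,A)$ that \emph{represents} it.
This means that no arc enters $\top$, no arc leaves $\bot$, and a vertex $v\in P^*$ is reachable from $u\in P^*$ exactly when $u\succeq v$.
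We write $T_P$ and $T_r$ for the times needed to build $G$ and $r$ from the instance.

We prove the following. All algorithms in this paper are deterministic.

\begin{theorem}\label{thm:main}
Suppose that \textsc{Prob} has the property \textup{(R)}, and let $q$ be the largest size of a solution (or $1$, if all solutions are empty).
Then \Sum{} and \Cov{} can be solved in
\[
O\bigl(T_P+T_r+(|A|+k|E|)^{1+o(1)}\bigr)
\quad\text{and}\quad
O\bigl(T_P+T_r+(|A|+|E|)^{1+o(1)}+kq\bigr)
\]
time, respectively.
\end{theorem}

This contains the main theorem of~\cite[Theorem~1.1]{IMMS}, which assumes (S) as well and has $(|A|+|E|)^{1+o(1)}\log^2k$ in the second bound.

The proof in~\cite{IMMS} first encodes $k$ solutions by an integer labeling of $P$, called a \emph{$k$-potential}.
We keep this short step.
The bulk of that proof lies in finding the best $k$-potential.
There, a network is built from the breakpoints and slopes of a convex function, and the dual linear program of the flow problem is evaluated case by case.
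Theorems on dual integrality and on residual graphs are then invoked, and a second minimum cost flow is computed to recover a dual solution.

We replace this part by one elementary statement, Lemma~\ref{lem:tree}.
We make every capacity a multiple of a large integer $N$, and send one unit of flow from $\top$ to each other vertex.
Counting modulo $N$ shows that the arcs strictly between their bounds contain a spanning tree.
Adding up the costs along this tree gives a labeling.
It is integral by construction, and a short comparison shows that it is optimal.
Thus one device both computes the $k$-potential and proves its optimality.

Since (S) is not needed, the application to minimum cuts in~\cite{IMMS} extends to capacitated digraphs, whose minimum cuts can have different numbers of arcs.

\begin{theorem}\label{thm:app}
\Sum{} and \Cov{} can be solved, respectively,
\begin{enumerate}
\item[\textup{(1)}] in $O(n+(km)^{1+o(1)})$ and $O(n+m^{1+o(1)}+kq)$ time for the minimum $s$-$t$ cuts of a digraph with $n$ vertices, $m$ arcs, and positive integer capacities bounded by $m^{O(1)}$, where $q$ is as in Theorem~\ref{thm:main};
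\item[\textup{(2)}] in $O((kn^2)^{1+o(1)})$ and $O(n^{2+o(1)}+kn)$ time for the stable matchings of an instance with $n$ agents on each side.
\end{enumerate}
\end{theorem}

\paragraph{Related work.}
De Berg, L\'opez Mart\'inez, and Spieksma obtained polynomial-time algorithms for diverse minimum $s$-$t$ cuts~\cite{BLS23} and for a class of distributive lattices~\cite{BLS25} by submodular function minimization.
Fleiner, Frank, and Kir\'aly~\cite{FFK} used network flows, level sets of potentials, and antichains to pack stable matchings and to maximize their union.
Hanaka et al.~\cite{HKKLO} handled $\dsum$ without an equal-size assumption for other problems, such as shortest paths.

The tools we use are classical.
Expressing a convex function of a potential difference by parallel arcs goes back at least to Fulkerson's work on project cost curves~\cite{Ful}.
The general form is due to Ahuja, Hochbaum, and Orlin~\cite{AHO}, whose method, including large penalties for constraints, is the one followed in~\cite{IMMS}.
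Tree potentials, and perturbing the demands to avoid degeneracy, come from the network simplex method; see Orden~\cite{Ord}, Cunningham~\cite{Cun}, and~\cite[Chapter~11]{AMO}.
Our contribution is to use such a perturbation to obtain the diverse solutions directly from the output of an arbitrary minimum cost flow algorithm.

\paragraph{Organization.}
Section~\ref{sec:pre} fixes notation and states the flow algorithm.
Section~\ref{sec:red} turns the $k$-diverse problem into the minimization of a penalty function.
Section~\ref{sec:flow} solves this problem and proves Theorem~\ref{thm:main}.
Section~\ref{sec:app} derives Theorem~\ref{thm:app}.

\section{Preliminaries}\label{sec:pre}

Let $[k]\coloneqq\{1,\dots,k\}$ and $x_+\coloneqq\max\{x,0\}$.
For a tuple $\bS=(S_1,\dots,S_k)$, let $\mu_e(\bS)$ be the number of indices $i$ with $e\in S_i$.
Counting element by element gives
\begin{equation}\label{eq:measures}
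\dsum(\bS)=\sum_{e\in E}\mu_e(\bS)\bigl(k-\mu_e(\bS)\bigr),
\qquad
\dcov(\bS)=\sum_{e\in E}\min\{1,\mu_e(\bS)\}.
\end{equation}

Digraphs may have loops and parallel arcs; for flow computations these can be removed by subdividing arcs.
Consider a digraph $(V,F)$ with integer costs $\gamma$ and capacities $c$ on the arcs, and integer demands $b$ on the vertices.
A flow $f\colon F\to\R$ is \emph{feasible} if $0\le f\le c$ and the inflow minus the outflow at each vertex $v$ equals $b(v)$.
A \emph{minimum cost flow} is a feasible flow minimizing $\cost(f)\coloneqq\sum_{a\in F}\gamma(a)f(a)$.
The following result, also used in~\cite{IMMS}, is the only one that the proof of Theorem~\ref{thm:main} takes from the literature.

\begin{theorem}[van den Brand et al.~{\cite[Theorem~1.1]{Brand}}]\label{thm:mcf}
Suppose that a digraph has $m$ arcs, that its costs, capacities, and demands are integers of absolute value at most $m^{O(1)}$, and that a feasible flow exists.
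Then a minimum cost flow can be computed deterministically in $m^{1+o(1)}$ time.
\end{theorem}

In Sections~\ref{sec:red} and~\ref{sec:flow}, we fix an instance with the property (R), together with $G=(P,A)$ and $r$.

\section{Reduction to penalty minimization}\label{sec:red}

A \emph{$k$-potential} is a map $p\colon P\to\{0,1,\dots,k\}$ with $p(\top)=0$, $p(\bot)=k$, and $p(u)\le p(v)$ for all $(u,v)\in A$.
We associate with it the tuple $\bS_p=(S_1,\dots,S_k)$ given by
\[
S_i\coloneqq\{e\in E\mid p(e^-)<i\le p(e^+)\}.
\]
The first lemma is essentially~\cite[Lemma~3.1]{IMMS}, and we include its proof.

\begin{lemma}\label{lem:level}
For every $k$-tuple $\bS$ of solutions, some $k$-potential $p$ satisfies
\begin{equation}\label{eq:mult}
\mu_e(\bS)=p(e^+)-p(e^-)\qquad(e\in E).
\end{equation}
For every $k$-potential $p$, the tuple $\bS=\bS_p$ consists of solutions and satisfies~\eqref{eq:mult}.
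\end{lemma}

\begin{proof}
Given $\bS$, write $S_i={\sup}_r(I_i)$ with $I_i$ an ideal of $P^*$.
Then $X_i\coloneqq I_i\cup\{\bot\}$ is an ideal of $P$ that avoids $\top$.
Every arc $(u,v)\in A$ has $u\succeq v$, so $p(v)\coloneqq|\{i\mid v\in X_i\}|$ is a $k$-potential.
As $e^-\in X_i$ implies $e^+\in X_i$, we obtain~\eqref{eq:mult}.

Given $p$, put $X_i\coloneqq\{v\in P\mid p(v)\ge i\}$ for $i\in[k]$.
This set contains $\bot$, avoids $\top$, and is left by no arc of $A$.
Hence $X_i\setminus\{\bot\}$ is an ideal of $P^*$, and its image under ${\sup}_r$ is the $i$th member of $\bS_p$.
Since $p(v)=|\{i\mid v\in X_i\}|$, equation~\eqref{eq:mult} follows as before.
\end{proof}

Next we express both the constraints and the objective by arcs.
We define a digraph $D=(P,F)$ in which each arc $a$ has a cost $\gamma(a)$ and a weight $w(a)$.
For $p\colon P\to\Z$, define the \emph{excess} of an arc $a=(u,v)$ and the \emph{penalty} of $p$ by
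\[
\sigma_p(a)\coloneqq p(u)-p(v)-\gamma(a),
\qquad
\Phi(p)\coloneqq\sum_{a\in F}w(a)\,\sigma_p(a)_+ .
\]
Let $K\coloneqq\binom k2|E|$ for \Sum{} and $K\coloneqq|E|$ for \Cov.
The digraph $D$ has the \emph{hard} arcs in the table below, each of weight $K+1$, and the \emph{soft} arcs for the chosen measure, each of weight $1$.
In the last column we assume $p(\top)=0$ and write $t_e\coloneqq p(e^+)-p(e^-)$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ll|c|c}
 & \text{arc} & \text{one for each} & \text{cost} & \text{excess}\\ \hline
\text{hard} & (u,v) & (u,v)\in A & 0 & p(u)-p(v)\\
 & (\top,v) & v\in P\setminus\{\top\} & 0 & -p(v)\\
 & (v,\top) & v\in P\setminus\{\top\} & k & p(v)-k\\
 & (\top,\bot) & & -k & k-p(\bot)\\ \hline
\text{soft, for }\dsum & (e^+,e^-) & e\in E,\ j\in[k-1] & j & t_e-j\\
 & (e^-,e^+) & e\in E,\ j\in[k-1] & -j & j-t_e\\ \hline
\text{soft, for }\dcov & (e^-,e^+) & e\in E & -1 & 1-t_e
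\end{array}
\]

\begin{lemma}\label{lem:penalty}
Let $p\colon P\to\Z$ satisfy $p(\top)=0$ and $\Phi(p)\le\Phi(p')$ for all $k$-potentials $p'$.
Then $p$ is a $k$-potential, and $\bS_p$ is an optimal solution of the $k$-diverse problem.
\end{lemma}

\begin{proof}
Let $d$ be the chosen measure.
For integers $0\le t\le k$, we have
\[
\sum_{j=1}^{k-1}\bigl((t-j)_++(j-t)_+\bigr)=\binom t2+\binom{k-t}2=\binom k2-t(k-t),
\qquad
(1-t)_+=1-\min\{1,t\}.
\]
A $k$-potential $p'$ has no positive excess on hard arcs.
So~\eqref{eq:measures} and~\eqref{eq:mult} give $\Phi(p')=K-d(\bS_{p'})\le K$.
Since $k$-potentials exist, $\Phi(p)\le K$.
Thus no hard arc has positive excess under $p$, which says that $p$ is a $k$-potential.
It therefore maximizes $d(\bS_{p'})$ over all $k$-potentials $p'$.
By Lemma~\ref{lem:level} and~\eqref{eq:measures}, every $k$-tuple of solutions has the same diversity as some $\bS_{p'}$.
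\end{proof}

\section{Minimizing the penalty via network flow}\label{sec:flow}

Let $n\coloneqq|P|$ and $N\coloneqq n^2k$.
Give each arc $a$ of $D$ the capacity $c(a)\coloneqq Nw(a)$.
Give each vertex $v\ne\top$ the demand $1$, and give $\top$ the demand $1-n$.
A feasible flow exists, since we can send one unit along each arc $(\top,v)$ in the second row of the table.
For a feasible flow $f$, call an arc $a$ \emph{free} if $0<f(a)<c(a)$.
Components, trees, and cycles below ignore the directions of arcs.

\begin{lemma}\label{lem:tree}
Let $f$ be a minimum cost flow.
Then the free arcs contain a spanning tree $T$ of $D$.
The unique map $p$ with $p(\top)=0$ and $\sigma_p(a)=0$ for all $a\in T$ is integer-valued, and $\Phi(p)\le\Phi(p')$ for all $k$-potentials $p'$.
\end{lemma}

\begin{proof}
Suppose that the free arcs have a component $X\subseteq P$ with $\top\notin X$.
Every arc entering or leaving $X$ is empty or saturated, so the net inflow to $X$ is a multiple of $N$.
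But this inflow equals $|X|$, and $0<|X|<N$.
Hence $T$ exists.
Each value $p(v)$ is a signed sum of at most $n-1$ costs along $T$, so it is an integer with $|p(v)|\le(n-1)k$.

For any feasible flow $g$ and any $x\colon P\to\Z$ with $x(\top)=0$, collecting the terms at each vertex gives
\begin{equation}\label{eq:id}
\sum_{a\in F}g(a)\,\sigma_x(a)=-\sum_{v\in P}x(v)-\cost(g).
\end{equation}

We claim that $f(a)\sigma_p(a)=c(a)\sigma_p(a)_+$ for every arc $a$.
Otherwise, some arc $a\notin T$ has either $\sigma_p(a)>0$ and $f(a)<c(a)$, or $\sigma_p(a)<0$ and $f(a)>0$.
Push flow around the unique cycle in $T\cup\{a\}$, changing $f(a)$ by a small amount $\varepsilon$ with the same sign as $\sigma_p(a)$.
The flow stays feasible because the arcs of $T$ are free.
As $\sigma_p$ vanishes on $T$, equation~\eqref{eq:id} with $x=p$ shows that the cost drops by $\varepsilon\sigma_p(a)>0$, a contradiction.

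The claim gives $N\Phi(p)=\sum_af(a)\sigma_p(a)$.
For a $k$-potential $p'$, the bounds $0\le f\le c$ give $N\Phi(p')\ge\sum_af(a)\sigma_{p'}(a)$.
Subtracting and using~\eqref{eq:id} with $g=f$, we obtain
\[
N\bigl(\Phi(p)-\Phi(p')\bigr)\le\sum_{v\ne\top}\bigl(p'(v)-p(v)\bigr)\le(n-1)\,nk<N.
\]
Since $\Phi(p)$ and $\Phi(p')$ are integers, $\Phi(p)\le\Phi(p')$.
\end{proof}

It remains to count the running time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $G$ and $r$.
Delete every $v\in P^*$ that meets no arc of $A$ and is not of the form $e^+$ or $e^-$.
Such an element is incomparable with the rest of $P^*$ and does not affect ${\sup}_r$, so (R) still holds.
This takes $O(T_P+|E|)$ time and leaves $n\le2|A|+2|E|+2$.

For \Cov, we may assume $k\le|E|$.
Indeed, the union of any number of solutions is already covered by at most $|E|$ of them.
So for larger $k$ we solve the problem for $|E|$ solutions and pad the answer with repetitions in $O(kq)$ time.

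Put $m\coloneqq|A|+k|E|$ for \Sum{} and $m\coloneqq|A|+|E|$ for \Cov.
In both cases, $D$ has $O(m)$ vertices and arcs, and $k\le m$.
Hence all costs, capacities, and demands are bounded by $m^{O(1)}$, and Theorem~\ref{thm:mcf} yields a minimum cost flow in $m^{1+o(1)}$ time.
One graph search from $\top$ along the free arcs finds $T$ and $p$ in $O(m)$ time.
By Lemmas~\ref{lem:tree} and~\ref{lem:penalty}, the tuple $\bS_p$ is optimal.
We output it by inserting each $e\in E$ into the sets $S_i$ with $p(e^-)<i\le p(e^+)$.
This takes $O(|E|+kq)$ time, which is $O(m)$ for \Sum{} because $q\le|E|$.
\end{proof}

\section{Applications}\label{sec:app}

We now prove Theorem~\ref{thm:app} by applying Theorem~\ref{thm:main} to known representations.
Nothing in this section is used in the proof of Theorem~\ref{thm:main}.

\subsection{The \texorpdfstring{$k$}{k}-diverse minimum \texorpdfstring{$s$-$t$}{s-t} cut problem}

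We follow the construction for unit capacities in~\cite[Section~5.2]{IMMS}.
Here $E$ is the arc set of the input digraph.
Discard the isolated vertices other than $s$ and $t$, and compute a maximum $s$-$t$ flow $h$ by Theorem~\ref{thm:mcf}.
By Picard and Queyranne~\cite{PQ}, the minimum cuts are the sets of arcs leaving $X$, where $X$ ranges over the vertex sets that contain $s$, avoid $t$, and are left by no arc of the residual graph of $h$.

Add the arcs $(t,v)$ and $(v,s)$ to the residual graph for all vertices $v$, and contract the strongly connected components.
Write $[v]$ for the component of $v$.
The result is a DAG with $O(m)$ arcs.
It represents the reachability order on the components, with $\bot=[s]$ and $\top=[t]$.
The sets $X$ above correspond exactly to the sets $I\cup\{\bot\}$, where $I$ is an ideal of $P^*$.

If an arc $e=(u,v)$ has $h(e)>0$, then $(v,u)$ is residual, so $[u]\preceq[v]$, and we put $r(e)\coloneqq([u],[v])$.
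If $h(e)=0$, then $e$ is itself residual and lies in no minimum cut, and we put $r(e)\coloneqq(\top,\top)$.
Then ${\sup}_r(I)$ is the set of arcs leaving the corresponding $X$.
Thus (R) holds with $T_P+T_r=O(n+m^{1+o(1)})$, and Theorem~\ref{thm:app}\,(1) follows.

\subsection{The \texorpdfstring{$k$}{k}-diverse stable matching problem}

Using the rotation poset of Gusfield and Irving~\cite{GI}, it is shown in~\cite[Section~5.3]{IMMS} that stable matchings have the property (R) with $|E|=n^2$, $|A|=O(n^2)$, and $T_P+T_r=O(n^2)$.
Substituting these values and $q=n$ into Theorem~\ref{thm:main} gives Theorem~\ref{thm:app}\,(2).

\end{document}
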